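\documentclass[11pt,letterpaper]{article}
\usepackage{parskip}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Cout}{C_{\mathrm{out}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\agree}{agree}
\DeclareMathOperator{\Diff}{Diff}

\title{List-Decoding Binary Codes Beyond the Cubic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
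\begin{document}

\maketitle

\begin{abstract}
How large can the rate of a binary code be if it is to be list-decoded from a $\frac12-\epsilon$ fraction of errors in polynomial time? Without the efficiency requirement the answer is $\Theta(\epsilon^2)$. With it, the best known rate has been $\Omega(\epsilon^3)$ since the work of Guruswami and Rudra in 2006. We give a randomized construction of rate $\Omega(\epsilon^3\log(1/\epsilon))$, with a deterministic polynomial-time decoder and constant list size. The result holds over every fixed alphabet.

Our codes are concatenated codes whose inner codes have rate far above capacity, so that decoding an inner block reveals only a vanishing fraction of the bits of an outer symbol. We show that this is enough. Interleaved algebraic-geometric codes over $\F_Q$ of rate $\Theta(1/\sqrt Q)$ can be efficiently list-recovered from random lists that carry only $O(1)$ bits of information per field element.

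The decoder repeatedly interpolates differential equations, but never solves one. It uses the equations to predict individual symbols, and it works in characteristic two.
\end{abstract}

\section{Introduction}

This paper is about efficient list-decoding of binary codes when almost half of the symbols are corrupted. We improve the best known rate in this regime by an unbounded factor. The improvement comes from a decoder for algebraic-geometric codes that works with much weaker soft information than the decoders used so far.

For $x,y\in[q]^N$, let $\agree(x,y)$ be the fraction of coordinates on which $x$ and $y$ are equal. We want a code $C\subseteq[q]^N$ and a polynomial-time algorithm which, given any $y$, lists all $c\in C$ with $\agree(c,y)\ge 1/q+\epsilon$. For $q=2$ this is list-decoding from a $\frac12-\epsilon$ fraction of errors. For fixed $q$, random codes of rate $\Theta(\epsilon^2)$ have small lists, and this rate is optimal. We do not know how to decode them.

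The Johnson bound gives small lists for every binary code of distance $\frac12-\Theta(\epsilon^2)$. Codes on the Gilbert--Varshamov bound with this distance have rate $\Theta(\epsilon^4)$. Guruswami, H{\aa}stad, Sudan and Zuckerman~\cite{GHSZ} achieved rate $\Omega(\epsilon^4)$ with an efficient decoder, following the work of Guruswami and Sudan on soft decoding of concatenated codes~\cite{GS00}. Guruswami and Rudra~\cite{GR08} then obtained rate $\Omega(\epsilon^3)$ by concatenating folded Reed--Solomon codes with optimal inner codes. Multilevel concatenation~\cite{GR09} improves the constant. To the best of our knowledge, no rate $\omega(\epsilon^3)$ was known, even for randomized constructions. See Doron's survey~\cite{Doron} for more on this regime.

There is a simple reason for the exponent $3$. Consider a concatenated code with inner blocks of length $B$. The adversary has two very different strategies.
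\begin{enumerate}
\item It can leave a $\Theta(\epsilon)$ fraction of the blocks intact and randomize the rest. So the outer code must have rate $O(\epsilon)$.
\item It can spread the errors evenly. Then each block gives only $O(\epsilon^2B)$ bits of information about its outer symbol. The known outer decoders need this to be a constant fraction of the length of the symbol, and so the inner code must have rate $O(\epsilon^2)$.
\end{enumerate}
The first restriction is information-theoretic. The second is not: concatenated codes can reach list-decoding capacity if we ignore the running time~\cite{GR10}. In this paper we get past the second restriction. Our outer code has rate $\Theta(\epsilon)$, and our inner codes have rate $\Theta(\epsilon^2\log(1/\epsilon))$.

In short, we prove the following.
\begin{itemize}
\item Over every fixed alphabet, there are codes of rate $\Omega(\epsilon^3\log(1/\epsilon))$ that can be list-decoded from agreement $1/q+\epsilon$ in polynomial time, with constant list size.
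\item A subcode of an interleaved algebraic-geometric code over $\F_Q$, of rate $\Theta(1/\sqrt Q)$, can be efficiently list-recovered from random lists whose density is an absolute constant per field element. At this rate, the multivariate interpolation decoders of~\cite{PV,GP} need density about $1/\sqrt Q$ per field element.
\end{itemize}

The closest earlier work is the hidden derivative method of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} (see also~\cite{Jeronimo,HKS}), which list-decodes Reed--Solomon codes over prime fields up to capacity. From them we take the idea of interpolating a polynomial in the unknown derivatives of the message, with monomials graded by the order of the derivatives. Their decoder then solves the resulting differential equation. That step needs large characteristic, and in small characteristic the lists can be superpolynomial~\cite{AGG,Zhu}. We run the interpolation on a curve with many points, and we replace the solving step by a different argument.

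Our starting point was the paper of Kopparty and Sha~\cite{KS}. They show that \emph{hints}, meaning known codewords near the received word, can be used to reweight the Guruswami--Sudan interpolation~\cite{GS99} and to decode beyond the Johnson radius. They suggest soft decoding of concatenated codes as a place where such information could help. Our decoder also feeds what it has learned back into the interpolation. Its hints are of a different kind: they are individual symbols, predicted by the equations found so far.

\subsection{Results}

\textbf{Theorem 1. } (Theorem~\ref{thm:main}, restated)
{\em
For every $q\ge2$, every sufficiently small $\epsilon>0$, and infinitely many $N$, one can sample in expected polynomial time a code $C\subseteq[q]^N$ which has the following properties with probability $1-2^{-\Omega(N)}$. Its rate is at least
\[
2^{-17}\,\epsilon^3\log_q(1/\epsilon).
\]
It can be encoded in polynomial time. A deterministic polynomial-time algorithm, given any $y\in[q]^N$, finds all $c\in C$ with $\agree(c,y)\ge1/q+\epsilon$, and the number of such $c$ is bounded independently of $N$.}

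The guarantee is for all received words simultaneously, so the adversary may know the code.

The outer code $\Cout$ has alphabet $\Sigma=\F_Q^s$, where $Q=r^2$ and $s=8\log_2r$. It has length $n$ and rate $\Theta(1/r)$. A codeword $f$ has \emph{agreement $\phi$ with lists} $S_\alpha\subseteq\Sigma$ if $f(\alpha)\in S_\alpha$ for at least a $\phi$ fraction of the coordinates $\alpha$. Our main technical result is the following.

\textbf{Theorem 2. } (Theorem~\ref{thm:dense}, informal)
{\em
Let $\phi\ge1/(4\ln r)$. Suppose that, at each coordinate, we draw a menu of up to $\exp(r^2\ln^2r)$ random lists, each of density at most $(2^{-12}\phi)^{3s}$ in $\Sigma$. Then with probability $1-e^{-n}$, for every choice of one list from each menu, we can find all codewords of $\Cout$ with agreement $\phi$ in polynomial time.}

The density here does not depend on $Q$. For constant $\phi$, a list reveals $O(s)$ of the $s\log_2Q$ bits of a symbol. We will take $r=\Theta(1/\epsilon)$, and this is the source of the factor $\log(1/\epsilon)$.

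\paragraph{Remark:}
Theorem 1 does not reach the optimal rate $\epsilon^2$, and it does not improve the exponent $3$ by a constant. The codes are neither explicit nor linear, and the constants in the running time are very large functions of $\epsilon$. Some assumption on the lists in Theorem 2 is necessary. A list that fixes a few of the $s$ entries of a symbol has the stated density, and exponentially many codewords can agree with such lists.

\subsection{Proof Overview}

This overview is informal. A codeword of $\Cout$ is a tuple $f=(f_1,\ldots,f_s)$ of functions on a curve with $n$ rational points and genus $g=O(n/r)$. Each $f_i$ has at most $k=8n/r$ poles. We decode each inner block by brute force, at several thresholds. There are then two cases, which correspond to the two strategies of the adversary.

\subsubsection{Small lists}

If the errors are concentrated, we get lists of size $\mathrm{poly}(r)$ with agreement $\Omega(1/r)$. Multivariate interpolation, as in Parvaresh--Vardy~\cite{PV} and Guruswami--Patthak~\cite{GP}, gives an algebraic relation among any $s/2$ of the $f_i$. We define $\Cout$ by $s/2-1$ further equations, modeled on the variety evasive sets of Dvir, Koll\'ar and Lovett~\cite{DKL}, so that only boundedly many codewords satisfy all these relations. This costs a constant factor in the rate.

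\subsubsection{Dense lists}

If the errors are spread out, we get lists of density $2^{-O(s)}$ with agreement about $\phi$, which we may think of as a constant. A polynomial that vanishes on such lists needs degree $\Omega(Q)$ in each $f_i$, and this creates $\Omega(sQk)$ poles. To have more zeros than poles we need multiplicity $t=\Omega(s\sqrt Q)$. In ordinary interpolation, so large a multiplicity is far too expensive. With hidden derivatives it multiplies the number of conditions per zero by only $2^{O(s)}$. The derivatives create $O(sQg)$ further poles. We can afford these because $g=O(n/\sqrt Q)$, that is, because the curve is optimal up to a constant factor.

This gives one differential equation, which is far from determining $f$. To get more, we keep a space $I$ of equations and interpolate modulo $I$. Now the number of conditions needed to handle a symbol $u$ at a point $\alpha$ depends on $u$. We call its normalized value the \emph{mass} of $u$. The masses at a point sum to $2^{O(s)}$, whatever $I$ is. So there are few symbols of large mass, and we call them \emph{hints}. A codeword that often takes hint values is found by the decoder for small lists. For all other codewords we get a new equation, \emph{provided that the rest of each list has small total mass}. After boundedly many rounds we derive the equation $1=0$, and so every codeword has been found.

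\subsubsection{Holding out coordinates}

A random list has small mass if it is independent of $I$. But $I$ is computed from the lists. To deal with this, we compute the equations from a set $A$ of most of the coordinates. The lists outside $A$ are then independent of $I$, and the failure probability is small enough for a union bound over all received words. As $A$ grows, the equations change only a bounded number of times. So, for a typical $A$, the coordinates inside $A$ behave like those outside. This is the leave-one-out argument of learning theory (see, e.g.,~\cite{HLW}). It needs a fresh inner code at each coordinate, as in Thommesen's construction~\cite{Thommesen}.

\subsubsection{Organization}

Section~\ref{sec:prelim} describes the curve. Section~\ref{sec:small} defines the outer code and treats small lists. Section~\ref{sec:hints} analyzes one round of interpolation, and Section~\ref{sec:dense} uses it to treat dense lists. Section~\ref{sec:main} proves Theorem 1.

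\subsection*{AI use}
The results and the text of this paper were produced by an AI system.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $r$ is a power of $2$ that is sufficiently large in terms of $q$, and
\[
Q=r^2,\qquad s=8\log_2r,\qquad \Sigma=\F_Q^s.
\]
We think of $q$ and $r$ as fixed and $n$ as growing. A quantity is \emph{bounded} if it is bounded in terms of $q$ and $r$. The constants in running times and in $2^{-\Omega(n)}$ may depend on $q$ and $r$. We follow~\cite{Stichtenoth} for function fields. In particular, $v_P$ is the valuation at a place $P$, and the Riemann--Roch space of a divisor $G$ satisfies $\dim L(G)\ge\deg G+1-g$.

\subsection{The curve}

\begin{theorem}[\cite{GS96}]\label{thm:tower}
For $m\ge2$, let $K=\F_Q(x_1,\ldots,x_m)$, where $x_{i+1}^r+x_{i+1}=x_i^r/(x_i^{r-1}+1)$. Put $x=x_1$ and $\nu=r^{m-1}$. Then $K/\F_Q(x)$ is separable of degree $\nu$, and $K$ has genus $g\le r\nu$. The pole of $x$ is totally ramified in $K$. For each $a\in\F_Q$ with $a^r+a\ne0$, the place $x=a$ splits completely in $K$.
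\end{theorem}

Let $P_\infty$ be the pole of $x$ in $K$, and let $D$ be the set of rational places above these values $a$. We set
\[
n=|D|=r(r-1)\nu,\qquad k=8n/r,\qquad\text{so that}\qquad g\le k/4 .
\]
For $\alpha\in D$, let $\cO_\alpha$ be the valuation ring. We expand functions at $\alpha$ in the local parameter $T=x-x(\alpha)$.

\subsection{Derivatives}

Let $f^{(j)}$ be the $j$-th Hasse derivative of $f\in K$ with respect to $x$. If $f=\sum_jc_jT^j$ at $\alpha\in D$, then
\begin{equation}\label{eq:taylor}
f^{(j)}=\sum_{l\ge0}\binom{j+l}{j}c_{j+l}T^l .
\end{equation}
Each derivative creates only $O(g)$ new poles. Estimates of this kind are standard (compare~\cite{SV}), and we include a proof.

\begin{lemma}\label{lem:poles}
There is an effective divisor $\fD$, with support disjoint from $D$ and $\deg\fD\le2k$, such that $f^{(j)}\in L(kP_\infty+j\fD)$ for all $f\in L(kP_\infty)$ and $j\ge0$.
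\end{lemma}

\begin{proof}
Let $\Diff=\sum_P\delta_PP$ be the different of $K/\F_Q(x)$, and put $\fD=4\Diff$. Its support avoids $D$, and $\deg\fD=4(2g-2+2\nu)\le8(r+1)\nu\le2k$.

Fix a place $P$ with local parameter $\tau$, and write $f^{[i]}$ for Hasse derivatives with respect to $\tau$. We have $v_P(f^{[i]})\ge v_P(f)-i$, and $f^{[i]}$ is regular at $P$ if $f$ is. The two kinds of derivatives are related by the formal identity
\[
\sum_{j\ge0}f^{(j)}Z^j=\sum_{i\ge0}f^{[i]}\xi^i,\qquad\text{where } Z=\sum_{i\ge1}x^{[i]}\xi^i .
\]
If $\delta_P=0$, then $P\ne P_\infty$ and $x^{[1]}$ is a unit at $P$. So $\xi$ is a power series in $Z$ with regular coefficients, and every $f^{(j)}$ is regular at $P$.

Suppose $\delta_P\ge1$. Let $a=\max(0,-v_P(x))$, let $b=v_P(x^{[1]})=\delta_P-2a$, and let $c=a+b+2$. Then $c\ge1$, since $b\ge-a-1$. Substitute $\xi=\tau^c\xi'$ and $Z=x^{[1]}\tau^cZ'$. This gives $Z'=\xi'+\sum_{i\ge2}\gamma_i\xi'^i$, with
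\[
v_P(\gamma_i)\ge-a-i-b+c(i-1)=(c-1)(i-2)\ge0 .
\]
So $\xi'$ is a power series in $Z'$ with regular coefficients. Also $v_P(f^{[i]}\tau^{ci})\ge v_P(f)$ for all $i$. Comparing coefficients of $Z'^j$ gives $v_P(f^{(j)})\ge v_P(f)-j(b+c)$. Finally, $b+c\le2\delta_P+2\le4\delta_P$.
\end{proof}

\subsection{Computation}

We use two standard facts.
\begin{enumerate}
\item For functions and divisors of $K$ of degree $O(n)$, arithmetic, valuations, local expansions and bases of Riemann--Roch spaces can be computed in polynomial time, as can the different~\cite{Hess,SAKSD}.
\item Consider a polynomial system of bounded degree, in a bounded number of variables, over a field $\LL$ of characteristic $2$ and size $2^{O(n)}$. If it has finitely many solutions over $\overline{\LL}$, then it has boundedly many, by B\'ezout's theorem. Those over $\LL$ can be found in deterministic polynomial time, by elimination and Berlekamp's factoring algorithm.
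\end{enumerate}

We also need a place $\fq$ of $K$ of degree $k+1$, with residue field $\LL=\F_{Q^{k+1}}$. By the Hasse--Weil bound, the curve has $(1-o(1))|\LL|$ points over $\LL$, and at most $\nu$ of them share a value of $x$. So a random element of $\LL$ generates $\LL$ and lies below such a point with probability at least $1/(2\nu)$. We test this by solving the equations of the tower one at a time. Thus $\fq$ can be found in expected polynomial time. Evaluation at $\fq$ is injective on $L(kP_\infty)$.

\section{List recovery, lists small}\label{sec:small}

\begin{definition}[The outer code]
Fix distinct $a_1,\ldots,a_s\in\F_Q$. The code $\Cout$ consists of all $f=(f_1,\ldots,f_s)\in L(kP_\infty)^s$ such that
\begin{equation}\label{eq:evasive}
\sum_{j=1}^sa_j^i\,f_j(\fq)^{Q^j}=0\qquad\text{for } 0\le i\le s/2-2 .
\end{equation}
The symbol of $f$ at $\alpha\in D$ is $f(\alpha)=(f_1(\alpha),\ldots,f_s(\alpha))\in\Sigma$.
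\end{definition}

The equations~\eqref{eq:evasive} are $\F_Q$-linear in $f$. So a basis of $\Cout$ can be computed in polynomial time, and
\begin{equation}\label{eq:dim}
\dim_{\F_Q}\Cout\ge s(k+1-g)-\tfrac s2(k+1)\ge sk/4 .
\end{equation}

\begin{theorem}\label{thm:small}
Let $512/r\le\phi\le1$. Given lists $S_\alpha\subseteq\Sigma$ of size at most $\phi\,(\phi r/256)^{s/2}$, we can find all codewords of $\Cout$ with agreement $\phi$ in deterministic polynomial time. Their number is bounded.
\end{theorem}

\begin{proof}
Put $\sigma=s/2$ and $\lambda=\lfloor\phi r/64\rfloor$, so that $2\lambda\ge\phi r/64$.

\textbf{Interpolation.}
Fix $U\subseteq[s]$ of size $\sigma$. We look for a nonzero polynomial $F_U$ in variables $(Y_j)_{j\in U}$, of total degree at most $2\lambda\sigma$, with coefficients in $L(\lfloor\phi\sigma n/2\rfloor P_\infty)$. For each $\alpha\in D$ and $u\in S_\alpha$, we require that its expansion in $T$ and the $Y_j-u_j$ has no term of total degree less than $\sigma$. The number of linear conditions is at most
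\[
n\cdot\phi(\phi r/256)^{\sigma}\cdot\binom{2\sigma}{\sigma+1}\le\phi n(2\lambda)^\sigma .
\]
The number of unknowns is at least $\binom{2\lambda\sigma+\sigma}{\sigma}(\phi\sigma n/2-g)\ge(2\lambda)^\sigma\phi\sigma n/4$, which is larger. So $F_U$ exists.

If $f$ has agreement $\phi$, then $F_U(f)$ has at least $\phi\sigma n$ zeros, counted with multiplicity. It has at most $\phi\sigma n/2+2\lambda\sigma k\le3\phi\sigma n/4$ poles. Hence $F_U(f)=0$.

Divide $F_U$ by a coefficient of least valuation at $\fq$, and reduce it modulo $\fq$. We get a nonzero polynomial $\overline F_U$ over $\LL$, of degree at most $2\lambda\sigma<Q$. The point $z=(f_1(\fq),\ldots,f_s(\fq))$ is a common zero of all the $\overline F_U$ and of the equations $\sum_ja_j^iz_j^{Q^j}=0$ from~\eqref{eq:evasive}.

\textbf{The system has finitely many solutions.}
Suppose its solution set over $\overline\LL$ contains an irreducible curve. Some coordinate $z_j$ has a pole on a smooth projective model of this curve. Let $v$ be the valuation at such a pole, and let $\mu=\min_jQ^jv(z_j)<0$.

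The terms of order $\mu$ in the functions $z_j^{Q^j}$ form a nonzero vector in the kernel of the $(\sigma-1)\times s$ Vandermonde matrix $(a_j^i)$. So this vector has at least $\sigma$ nonzero entries. In other words, there is a set $U$ of size $\sigma$ with $v(z_j)=\mu Q^{-j}$ for all $j\in U$. The monomials $\prod_{j\in U}z_j^{e_j}$ with all $e_j<Q$ then have distinct valuations. So $\overline F_U$ does not vanish on the curve, which is a contradiction.

We can therefore list all solutions $z\in\LL^s$. Each comes from at most one $f$, which we find by linear algebra. We output those $f$ that have agreement $\phi$.
\end{proof}

\section{Equations and hints}\label{sec:hints}

In this section and the next, $\phi$ is a power of $1/2$ with $1/(4\ln r)\le\phi\le1$, and
\[
d=2^{-12}\phi r,\qquad t=sd,\qquad\eta=\phi/32,\qquad M=(2^{27}\phi^{-2})^s,\qquad W_0=12sd^3 .
\]
Note that $d$ is a power of $2$ and that $d^2$ divides $Q$.

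\subsection{Systems of equations}

We use variables $Y_{i,j}$ for $i\in[s]$ and $j\ge0$. For a polynomial $F$ in these variables over $K$, and for $f\in K^s$, we write $F(f)$ for the result of substituting $f_i^{(j)}$ for $Y_{i,j}$. Give $Y_{i,0}$ weight $1$, and give $Y_{i,j}$ weight $jd$ for $j\ge1$. Let $\cR(W)$ be the $K$-span of the monomials of weight at most $W$. Put $\cR=\cR(W_0)$ and $J=\dim_K\cR$. Every monomial $Y^e$ in $\cR$ satisfies
\begin{equation}\label{eq:order}
\sum_{i,j}j\,e_{i,j}\le12sd^2 .
\end{equation}
We write $|e|$ for its total degree.

\begin{claim}\label{claim:count}
For all $W\ge0$, we have $\dim_K\cR(W)\le\exp\big(W/(2d^2)+6sd\big)$. In particular, $J\le e^{12sd}$.
\end{claim}

\begin{proof}
Comparing with the generating function of all monomials,
\[
\dim_K\cR(W)\le e^{W/(2d^2)}\Big(\frac1{1-e^{-1/(2d^2)}}\prod_{j\ge1}\frac1{1-e^{-j/(2d)}}\Big)^s .
\]
The first factor in the parentheses is at most $1+2d^2\le e^{2d}$. The logarithm of the product is
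\[
\sum_{l\ge1}\frac1{l\,(e^{l/(2d)}-1)}\le\sum_{l\ge1}\frac{2d}{l^2}\le4d .\qedhere
\]
\end{proof}

\begin{definition}[System]
A \emph{system} is a $K$-subspace $I\subseteq\cR$ such that $Y^eF\in I$ whenever $F\in I$ and $Y^eF\in\cR$. It is \emph{proper} if $1\notin I$, or equivalently if $I\ne\cR$. We say that $f$ \emph{satisfies} $I$ if $F(f)=0$ for all $F\in I$.
\end{definition}

Every subset of $\cR$ lies in a smallest system, which we say it \emph{generates}. If $F(f)=0$ for every $F$ in the subset, then $f$ satisfies the generated system.

For a proper system $I$ and an integer $W\ge0$, let
\[
h(W)=\dim_K\cR(W)/(I\cap\cR(W)).
\]
We have $h(0)=1$. By Claim~\ref{claim:count}, $e^{-W/d^2}h(W)<1$ for $W>W_0$. So $e^{-W/d^2}h(W)$ attains its maximum, and only at values $W\le W_0$. Let $W_I$ be the smallest maximizer, and put $h_I=h(W_I)$. Then
\begin{equation}\label{eq:growth}
h(W_I+w)\le e^{w/d^2}h_I\qquad\text{for every integer } w\ge-W_I .
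\end{equation}
This inequality is all that we will know about the size of $I$. We use it with $w<0$ to bound degrees, and with $w>0$ to count conditions.

\begin{lemma}\label{lem:monomials}
For every proper system $I$, there is a set $\cM$ of $h_I$ monomials of weight at most $W_I$ that are linearly independent modulo $I$ and have average total degree at most $13sd^2$.
\end{lemma}

\begin{proof}
Fix a monomial order that refines the weight. Call a monomial of $\cR$ \emph{standard} if it is not the leading monomial of an element of $I$. The standard monomials are linearly independent modulo $I$. For $W\le W_0$, exactly $h(W)$ of them have weight at most $W$. Since $I$ is a system, a divisor of a standard monomial is standard.

Let $\cM$ be the set of standard monomials of weight at most $W_I$. For $1\le w\le W_I$, division by $Y_{i,0}^w$ shows that at most $h(W_I-w)\le e^{-w/d^2}h_I$ of them have $e_{i,0}\ge w$. So the average of $e_{i,0}$ over $\cM$ is at most $\sum_{w\ge1}e^{-w/d^2}\le d^2$. By~\eqref{eq:order}, the variables with $j\ge1$ contribute at most $12sd^2$ to the degree.
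\end{proof}

\subsection{Masses}

Fix a proper system $I$ and a point $\alpha\in D$. For $F\in\cO_\alpha[Y]$, let $\overline F\in\F_Q[Y]$ be its reduction at $\alpha$. For a tuple of power series $c\in\F_Q[[T]]^s$, let $c_{i,j}$ be the coefficient of $T^j$ in $c_i$. A polynomial in $\F_Q[Y]$ defines a function of $c$ by the substitution $Y_{i,j}=c_{i,j}$.

\begin{definition}[Mass and hints]
A tuple $c$ is \emph{admissible} at $\alpha$ if $\overline F$ vanishes at $c$ for every $F\in I\cap\cO_\alpha[Y]$. For $u\in\Sigma$, let $V_{\alpha,u}$ be the set of admissible $c$ with $c(0)=u$. Let $h_{\alpha,u}$ be the dimension of the space of functions on $V_{\alpha,u}$ given by polynomials over $\F_Q$ of weight at most $W_I+td$. The \emph{mass} of $u$ and the set of \emph{hints} at $\alpha$ are
\[
\pi_\alpha(u)=h_{\alpha,u}/h_I,\qquad H_\alpha(I)=\{u\in\Sigma:\pi_\alpha(u)>r^{-3}\}.
\]
\end{definition}

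The masses and the hints depend only on $I$ and $\alpha$. If $f\in L(kP_\infty)^s$ satisfies $I$, then its expansion at $\alpha$ is admissible, because $f_i^{(j)}(\alpha)=c_{i,j}$ by~\eqref{eq:taylor}.

\begin{lemma}\label{lem:mass}
We have $\sum_{u\in\Sigma}\pi_\alpha(u)\le M$. In particular, $|H_\alpha(I)|\le Mr^3$.
\end{lemma}

\begin{proof}
For any $W$, the set $I\cap\cR(W)\cap\cO_\alpha[Y]$ is a saturated submodule of a free module over the discrete valuation ring $\cO_\alpha$. So its reduction has $\F_Q$-dimension $\dim_K(I\cap\cR(W))$. This reduction vanishes on all admissible tuples. Therefore the polynomials of weight at most $W$ give a space of functions on the admissible tuples of dimension at most $h(W)$.

Consider a box $U=U_1\times\cdots\times U_s\subseteq\Sigma$ with all $|U_i|=d^2$. For $u\in U$, let $\ell_u(Y_{1,0},\ldots,Y_{s,0})$ be the Lagrange polynomial that is $1$ at $u$ and $0$ on the rest of $U$. It has weight at most $sd^2$. Multiply $\ell_u$ by $h_{\alpha,u}$ polynomials of weight at most $W_I+td$ that are independent on $V_{\alpha,u}$. Over all $u\in U$, these products are linearly independent functions on the admissible tuples. Since $td=sd^2$, inequality~\eqref{eq:growth} gives
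\[
\sum_{u\in U}h_{\alpha,u}\le h(W_I+2sd^2)\le e^{2s}h_I .
\]
We can partition $\Sigma$ into $(Q/d^2)^s=(2^{24}\phi^{-2})^s$ boxes, and $e^2<8$.
\end{proof}

\subsection{One round of interpolation}

Now fix lists $S_\alpha\subseteq\Sigma$ and a set $A\subseteq D$. For $F\in\cO_\alpha[Y]$ and $c\in\F_Q[[T]]^s$, let $F[c]\in\F_Q[[T]]$ be obtained by expanding the coefficients of $F$ at $\alpha$ and substituting the $j$-th Hasse derivative of $c_i$ for $Y_{i,j}$. If $c$ is the expansion of $f$, then $F[c]$ is the expansion of $F(f)$. Put $\Lambda=\phi tn/4$.

\begin{definition}[Interpolant]\label{def:interpolant}
Let $I$ be a proper system. An \emph{interpolant} for $(I,A)$ is a polynomial $F=\sum_eg_eY^e\in\cR$ such that
\begin{enumerate}
\item $g_e\in L\big((\Lambda-|e|k)P_\infty-12sd^2\fD\big)$ for every $e$, and
\item $F[c]\equiv0\pmod{T^t}$ for all $\alpha\in A$, all $u\in S_\alpha\setminus H_\alpha(I)$, and all $c\in V_{\alpha,u}$.
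\end{enumerate}
Let $I^{+A}$ be the system generated by $I$ and all interpolants for $(I,A)$. We also set $\cR^{+A}=\cR$.
\end{definition}

The interpolants are the solutions of a linear system over $\F_Q$ of size $O(n)$. Only a bounded number of coefficients of $c$ matter, so the admissible tuples can be enumerated. The masses and the generated system are computed by linear algebra over $K$ and $\cO_\alpha$ in bounded dimension. Thus a bounded number of rounds $I\mapsto I^{+A}$ takes polynomial time.

\begin{lemma}[Soundness]\label{lem:sound}
Suppose $f\in L(kP_\infty)^s$ satisfies a proper system $I$, and $f(\alpha)\in S_\alpha\setminus H_\alpha(I)$ for more than $\phi n/4$ points $\alpha\in A$. Then $f$ satisfies $I^{+A}$.
\end{lemma}

\begin{proof}
Let $F$ be an interpolant. By Lemma~\ref{lem:poles} and~\eqref{eq:order}, we have $F(f)\in L(\Lambda P_\infty)$. At each of the given points the expansion of $f$ lies in $V_{\alpha,f(\alpha)}$, so $F(f)$ vanishes there to order at least $t$. This gives more than $\Lambda$ zeros, and so $F(f)=0$.
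\end{proof}

Call a point $\alpha\in D$ \emph{bad} for a proper system $I$ if
\[
\sum_{u\in S_\alpha\setminus H_\alpha(I)}\pi_\alpha(u)>\eta .
\]

\begin{lemma}[Progress]\label{lem:progress}
If $I$ is proper and at most $\eta n$ points of $A$ are bad for $I$, then $I^{+A}\ne I$.
\end{lemma}

\begin{proof}
It suffices to find a nonzero interpolant supported on the set $\cM$ of Lemma~\ref{lem:monomials}, since such a polynomial is not in $I$.

\textbf{Unknowns.}
By Lemma~\ref{lem:monomials} and the bounds $\deg\fD\le2k$ and $g\le k/4$, the polynomials supported on $\cM$ that satisfy the first condition of Definition~\ref{def:interpolant} form an $\F_Q$-space of dimension at least
\[
h_I\big(\Lambda-13sd^2k-24sd^2k-g\big)\ge h_I\big(\Lambda-38sd^2k\big).
\]
We have $38sd^2k=304\,tdn/r=\frac{304}{4096}\phi tn<\phi tn/8$. So this dimension exceeds $h_I\phi tn/8$.

\textbf{Conditions.}
Fix $\alpha\in A$. By~\eqref{eq:taylor}, the coefficient of $T^l$ in the $j$-th derivative of $c_i$ is a multiple of $c_{i,j+l}$. The weight of $Y_{i,j+l}$ exceeds that of $Y_{i,j}$ by at most $ld$. So for $F$ supported on $\cM$ and $l<t$, the coefficient of $T^l$ in $F[c]$ is a polynomial in the $c_{i,j}$ of weight at most $W_I+td$. It depends $\F_Q$-linearly on $F$. Making it vanish on $V_{\alpha,u}$ takes at most $h_{\alpha,u}$ linear conditions.

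Hence a point that is not bad imposes at most $t\eta h_I$ conditions. At a bad point we simply require all $h_I$ coefficients of $F$ to vanish to order $t$, which takes at most $th_I$ conditions. The total is at most $2\eta tnh_I=h_I\phi tn/16$, which is less than the number of unknowns.
\end{proof}

\section{List recovery, lists dense}\label{sec:dense}

\begin{theorem}\label{thm:dense}
Let $\phi$ be a power of $1/2$ with $1/(4\ln r)\le\phi\le1$, and let $n$ be sufficiently large. There is a deterministic polynomial-time algorithm that takes lists $(S_\alpha)_{\alpha\in D}$, outputs a bounded number of codewords of $\Cout$, and has the following property.

Let $\cY$ be a set of size at most $\exp(r^2\ln^2r)$. For $\alpha\in D$ and $y\in\cY$, let $S_\alpha(y)\subseteq\Sigma$ be random sets such that
\begin{enumerate}
\item the families $(S_\alpha(y))_{y\in\cY}$ for different $\alpha$ are independent, and
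\item for each fixed $\alpha$ and $y$, the events $u\in S_\alpha(y)$, for $u\in\Sigma$, are independent and have probability at most $(2^{-12}\phi)^{3s}$.
\end{enumerate}
Then with probability at least $1-e^{-n}$, for every $(y_\alpha)\in\cY^D$, the output on the lists $S_\alpha(y_\alpha)$ contains all codewords with agreement $\phi$.
\end{theorem}

Given the lists and a set $A\subseteq D$, define
\[
I_0(A)=0,\qquad I_{j+1}(A)=I_j(A)^{+A}\quad\text{for } 0\le j<J .
\]
We call $(I_1(A),\ldots,I_J(A))$ the \emph{transcript} of $A$. It depends only on the lists at points of $A$. A point $\alpha\in D$ is \emph{bad for $A$} if it is bad for some proper system among $I_0(A),\ldots,I_{J-1}(A)$.

Let $G$ be the least power of $2$ with $G\ge16(J+1)^J/(\eta\phi)$. It is bounded, and it divides $n$ when $n$ is large. Fix a partition of $D$ into $G$ \emph{groups} of equal size.

\paragraph{Algorithm.}
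For each union of groups $A$:
\begin{enumerate}
\item Compute the systems $I_0(A),\ldots,I_J(A)$.
\item For each proper system $I$ among them, run the algorithm of Theorem~\ref{thm:small} on the lists $H_\alpha(I)$, $\alpha\in D$, with agreement $\phi/2$. Output all codewords found.
\end{enumerate}

Theorem~\ref{thm:small} applies in the second step. Indeed, since $r^3\le2^s$ and $\phi\ge1/(4\ln r)$, Lemma~\ref{lem:mass} gives, for large $r$,
\[
|H_\alpha(I)|\le(2^{28}\phi^{-2})^s\le\frac\phi2\Big(\frac{\phi r}{512}\Big)^{s/2}.
\]
There are boundedly many calls, so the running time is polynomial and the output has bounded size.

For correctness we need a set $A$ that contains few points that are bad for $A$. We first look at the points outside $A$. Put $\zeta=\eta\phi/16$.

\begin{lemma}\label{lem:holdout}
In the setting of Theorem~\ref{thm:dense}, the following holds with probability at least $1-e^{-n}$. For every $(y_\alpha)\in\cY^D$ and every $A\subseteq D$, with the lists $S_\alpha=S_\alpha(y_\alpha)$, at most $\zeta n$ points of $D\setminus A$ are bad for $A$.
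\end{lemma}

\begin{proof}
Fix $(y_\alpha)$ and $A$, and condition on the lists at the points of $A$. This fixes the transcript, and with it all masses and hints. The lists outside $A$ are still independent and have their original distributions.

Fix $\alpha\notin A$ and one of the proper systems $I$. Consider
\[
X=r^3\sum_{u\in S_\alpha\setminus H_\alpha(I)}\pi_\alpha(u).
\]
This is a sum of independent random variables with values in $[0,1]$. By Lemma~\ref{lem:mass},
\[
\E X\le r^3M(2^{-12}\phi)^{3s}=r^3(\phi/512)^s\le\eta r^3/4 .
\]
So $\E e^X\le\exp\big((e-1)\E X\big)\le\exp(\eta r^3/2)$, and $\Pr[X>\eta r^3]\le\exp(-\eta r^3/2)$.

We have $J\le e^{12sd}\le e^{sr}$ and $\eta\ge1/(128\ln r)$. So for large $r$, the point $\alpha$ is bad for $A$ with probability at most $J\exp(-\eta r^3/2)\le\exp(-r^{5/2})$. These events are independent for different $\alpha\notin A$. Hence more than $\zeta n$ of them occur with probability at most $2^n\exp(-r^{5/2}\zeta n)$.

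A union bound over $(y_\alpha)$ and $A$ bounds the failure probability by
\[
\exp(r^2\ln^2r\cdot n)\cdot4^n\cdot\exp(-r^{5/2}\zeta n).
\]
Since $\zeta\ge2^{-13}/\ln^2r$, this is at most $e^{-n}$ for large $r$.
\end{proof}

The next two lemmas are deterministic. They transfer this bound to the points inside $A$.

\begin{lemma}[Stability]\label{lem:stable}
Fix the lists. Along any increasing chain of subsets of $D$, the transcript changes at most $(J+1)^J$ times.
\end{lemma}

\begin{proof}
Suppose $A\subseteq A'$ have different transcripts, and let $j$ be the first index where they differ. Put $I=I_{j-1}(A)=I_{j-1}(A')$. Every interpolant for $(I,A')$ is an interpolant for $(I,A)$. So $I_j(A')\subsetneq I_j(A)$. Thus the tuple of dimensions of the transcript, which lies in $\{0,\ldots,J\}^J$, decreases lexicographically at each change.
\end{proof}

\begin{lemma}\label{lem:average}
Fix the lists, and suppose that for every $A\subseteq D$, at most $\zeta n$ points of $D\setminus A$ are bad for $A$. Then there is a union of groups $A$ with $|D\setminus A|<\phi n/4$ such that at most $\eta n$ points of $A$ are bad for $A$.
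\end{lemma}

\begin{proof}
Order the groups uniformly at random as $\Gamma_1,\ldots,\Gamma_G$, and let $A_i=\Gamma_1\cup\cdots\cup\Gamma_i$. Independently, choose $i$ uniformly among the $\phi G/8$ integers with
\[
G-\phi G/4<i\le G-\phi G/8 .
\]
Then $|D\setminus A_i|<\phi n/4$ and $|D\setminus A_{i-1}|\ge\phi n/8$.

Let $b(A,E)$ be the fraction of the points of $E$ that are bad for $A$. Given $A_i$, the group $\Gamma_i$ is uniform among the groups in $A_i$. Given $A_{i-1}$, it is uniform among the groups outside $A_{i-1}$. If $A_i$ and $A_{i-1}$ have the same transcript, then they have the same bad points. By Lemma~\ref{lem:stable}, their transcripts differ with probability at most $8(J+1)^J/(\phi G)\le\eta/2$. Therefore
\begin{align*}
\E\,b(A_i,A_i)=\E\,b(A_i,\Gamma_i)
&\le\eta/2+\E\,b(A_{i-1},\Gamma_i)\\
&=\eta/2+\E\,b(A_{i-1},D\setminus A_{i-1})
\le\eta/2+8\zeta/\phi=\eta .
\end{align*}
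Some outcome $A=A_i$ has $b(A,A)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Assume the conclusion of Lemma~\ref{lem:holdout}, and fix $(y_\alpha)$. Let $A$ be given by Lemma~\ref{lem:average}, and write $I_j=I_j(A)$. By Lemma~\ref{lem:progress}, the dimension of $I_j$ increases in each round until $I_j=\cR$. So $I_J=\cR$.

Suppose $f\in\Cout$ has agreement $\phi$ and is not output. Then for each proper $I_j$, we have $f(\alpha)\in H_\alpha(I_j)$ for fewer than $\phi n/2$ points $\alpha$. So $f(\alpha)\in S_\alpha\setminus H_\alpha(I_j)$ for more than $\phi n-\phi n/2-\phi n/4=\phi n/4$ points of $A$. By Lemma~\ref{lem:sound} and induction on $j$, the codeword $f$ satisfies $I_J$. This is impossible, since $1\in I_J$.
\end{proof}

\section{Decoding the concatenated code}\label{sec:main}

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ there is an $\epsilon_0>0$ such that the following holds for all $0<\epsilon<\epsilon_0$. For infinitely many $N$, a randomized algorithm running in expected time $\mathrm{poly}(N)$ outputs a description of a code $C\subseteq[q]^N$ such that, with probability $1-2^{-\Omega(N)}$:
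\begin{enumerate}
\item $C$ has rate at least $2^{-17}\epsilon^3\log_q(1/\epsilon)$ and a polynomial-time encoder.
\item For every $y\in[q]^N$, the number of $c\in C$ with $\agree(c,y)\ge1/q+\epsilon$ is at most a constant, and a deterministic polynomial-time algorithm finds all of them.
\end{enumerate}
The constant in the second item, and the implied constants, may depend on $q$ and $\epsilon$.
\end{theorem}

\begin{proof}
Let $r$ be the power of $2$ with $2^{12}/\epsilon\le r<2^{13}/\epsilon$. It is large when $\epsilon_0$ is small. Put
\[
B=\lceil60s/\epsilon^2\rceil,\qquad N=nB .
\]
For each $\alpha\in D$, choose a uniformly random function $\psi_\alpha:\Sigma\to[q]^B$, independently. The code $C$ consists of the words $(\psi_\alpha(f(\alpha)))_{\alpha\in D}$ for $f\in\Cout$.

\textbf{Rate.}
Two distinct outer codewords differ at $n-k\ge n/2$ points or more. So they have the same encoding with probability at most $q^{-N/2}$. Since $|\Cout|\le Q^{s(k+1)}\le2^n$, the encoding is injective with probability $1-2^{-\Omega(N)}$. By~\eqref{eq:dim}, the rate is then at least
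\[
\frac{(sk/4)\log_qQ}{nB}=\frac{4s\log_qr}{rB}\ge\frac{4\,\epsilon^3\log_q(1/\epsilon)}{61\cdot2^{13}}\ge2^{-17}\epsilon^3\log_q(1/\epsilon).
\]

\textbf{Inner lists.}
Let $\cY=[q]^B$. For large $r$ we have $|\cY|\le\exp(r^2\ln^2r)$. Let $j_0$ be the least integer with $4^{j_0}\ge\ln r$. For $0\le j\le j_0$ and $y\in\cY$, define
\[
S^j_\alpha(y)=\big\{u\in\Sigma:\agree(\psi_\alpha(u),y)\ge1/q+2^{j-1}\epsilon\big\}.
\]
For fixed $j$, $\alpha$ and $y$, the events $u\in S^j_\alpha(y)$ are independent. By Hoeffding's inequality, each has probability at most
\[
\exp(-4^j\epsilon^2B/2)\le\exp(-30\cdot4^js).
\]

For $j<j_0$, put $\phi_j=4^{-j-1}$. Then $\phi_j\ge1/(4\ln r)$, and
\[
\exp(-30\cdot4^js)\le2^{-3s(14+2j)}=(2^{-12}\phi_j)^{3s}.
\]
So the sets $S^j_\alpha(y)$ satisfy the hypotheses of Theorem~\ref{thm:dense} with $\phi=\phi_j$. With probability at least $1-j_0e^{-n}$, its conclusion holds for all $j<j_0$.

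For $j=j_0$, each event has probability at most $r^{-30s}\le1/(e|\Sigma|)$. Call $\alpha$ \emph{crowded} if $|S^{j_0}_\alpha(y)|\ge r^3$ for some $y\in\cY$. This has probability at most $|\cY|e^{-r^3}\le e^{-r^3/2}$, independently for each $\alpha$. So more than $\epsilon n/8$ points are crowded with probability at most $2^n\exp(-r^3\epsilon n/16)\le e^{-n}$.

From now on, assume that none of these failures occurs.

\textbf{Decoder.}
Given $y=(y_\alpha)\in\cY^D$, compute all the lists $S^j_\alpha(y_\alpha)$ by brute force. For each $j<j_0$, run the algorithm of Theorem~\ref{thm:dense} on the lists of level $j$, with agreement $\phi_j$. For level $j_0$, replace the lists at crowded points by empty lists, and run the algorithm of Theorem~\ref{thm:small} with agreement $\epsilon/8$. That theorem applies, since $\epsilon r/8\ge512$ and
\[
\frac\epsilon8\Big(\frac{\epsilon r}{8\cdot256}\Big)^{s/2}\ge\frac{512}{r}\cdot2^{s/2}=512\,r^3 .
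\]
Encode all the outer codewords found, and output those whose agreement with $y$ is at least $1/q+\epsilon$. This takes polynomial time, and the output has bounded size.

\textbf{Correctness.}
Suppose the encoding of $f\in\Cout$ has agreement at least $1/q+\epsilon$ with $y$. Put $b_\alpha=\agree(\psi_\alpha(f(\alpha)),y_\alpha)-1/q$. Let $p_j$ be the fraction of $\alpha\in D$ with $b_\alpha\ge2^{j-1}\epsilon$, that is, with $f(\alpha)\in S^j_\alpha(y_\alpha)$. For every $\alpha$,
\[
b_\alpha\le\frac\epsilon2+\sum_{j<j_0}2^{j-1}\epsilon\cdot\mathbf 1[b_\alpha\ge2^{j-1}\epsilon]+\mathbf 1[b_\alpha\ge2^{j_0-1}\epsilon].
\]
Averaging over $\alpha$ gives
\[
\frac\epsilon2\le\sum_{j<j_0}2^{j-1}\epsilon\,p_j+p_{j_0}.
\]
If $p_j\ge\phi_j$ for some $j<j_0$, then $f$ is found at level $j$. Otherwise the sum is at most $\epsilon\sum_{j\ge0}2^{-j-3}=\epsilon/4$, and so $p_{j_0}\ge\epsilon/4$. After the crowded points are discarded, $f$ still has agreement $\epsilon/8$ with the lists of level $j_0$, and it is found at that level.
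\end{proof}

\end{document}
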